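\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[A Short Proof for Cyclic Arrangements]{A Short Proof of the Structure Theorem for Cyclic Arrangements of Circuits and Cocircuits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $t\ge 3$, and suppose that the $n$ elements of a matroid are cyclically ordered so that any $t-1$ consecutive elements extend to a $t$-element circuit and to a $t$-element cocircuit. Brettell, Chun, Fife, and Semple proved that, when $n\ge 6t-10$, these circuits and cocircuits are unique, consist of consecutive elements, and follow the pattern of a wheel or of a swirl, according to the parity of $t$. We give a short proof that uses only orthogonality, requires no induction, and applies whenever $n\ge 4t-4$. A few further lines lower this bound to $4t-5$.
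\end{abstract}

\maketitle

\section{Introduction}

Wheels and whirls, the exceptional matroids in Tutte's Wheels-and-Whirls Theorem~\cite{tutte}, are built from triangles and triads that interlock around a circle. If the spokes and rim elements are listed alternately, then the triples of consecutive elements are, in turn, triangles and triads. Spikes and swirls have a similar ordering, in which every second set of four consecutive elements is both a circuit and a cocircuit. This paper concerns a theorem saying that such patterns are forced by an apparently much weaker condition.

Let $t\ge 3$ be an integer. Following Brettell, Chun, Fife, and Semple~\cite{bcfs}, we call a cyclic ordering $\sigma=(e_1,e_2,\ldots,e_n)$ of the ground set of a matroid $M$ a {\em cyclic $(t-1,t)$-ordering} if each set of $t-1$ consecutive elements lies in some $t$-element circuit and in some $t$-element cocircuit of $M$. The definition places no restriction on where the remaining element of such a circuit or cocircuit occurs in $\sigma$. We prove the following, in which subscripts are read modulo $n$.

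\begin{theorem}
\label{main}
Let $\sigma=(e_1,e_2,\ldots,e_n)$ be a cyclic $(t-1,t)$-ordering of a matroid $M$, where $t\ge 3$ and $n\ge 4t-4$, and write $S_i=\{e_i,e_{i+1},\ldots,e_{i+t-1}\}$. Then $n$ is even, and each set of $t-1$ consecutive elements lies in exactly one $t$-element circuit and exactly one $t$-element cocircuit. Furthermore, the following hold for all $i$ and $j$.
\begin{enumerate}[{\rm (I)}]
\item For odd $t$,
\begin{enumerate}[{\rm (i)}]
\item $S_i$ is a circuit or a cocircuit, and is not both;
\item $S_i$ is a circuit precisely when $S_{i+1}$ is a cocircuit; and
\item if $S_i$ is a circuit and $j\equiv i\bmod 2$, then $S_j$ is a circuit.
\end{enumerate}
\item For even $t$,
\begin{enumerate}[{\rm (i)}]
\item exactly one of $S_i$ and $S_{i+1}$ is a circuit;
\item $S_i$ is a circuit precisely when it is a cocircuit; and
\item if $S_i$ is a circuit and $j\equiv i\bmod 2$, then $S_j$ is a circuit.
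\end{enumerate}
\end{enumerate}
\end{theorem}

\noindent As $6t-10\ge 4t-4$ for all $t\ge 3$, Theorem~\ref{main} contains \cite[Theorem~1.1]{bcfs}, which reaches the same conclusion for $n\ge 6t-10$.

We know of two earlier proofs. The one in~\cite{bcfs} first travels around $\sigma$ to bound the distance from a set of $t-1$ consecutive elements to its remaining element. It then reduces this distance by induction, and treats uniqueness, alternation, and the two parities of $t$ in separate steps. Later, Brettell, Semple, and Toft~\cite{bst} gave a different proof, using circuit elimination as well as orthogonality. Their result allows the circuits and cocircuits to have different sizes, a generalisation not considered here. For equal sizes, it applies when $n\ge\max\{8,4t-5\}$ \cite[Corollary~1.2]{bst}.

The proof below fixes one set $X$ of $t-1$ consecutive elements, and compares the element that completes $X$ to a circuit with an element that completes $X$ to a cocircuit. Provided there is enough room, the second of these comes later in $\sigma$ than the first. But the hypothesis on $\sigma$ is unaffected by reversal and by duality, and this leaves no place for either element except next to $X$. A single count then gives every assertion of the theorem.

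Two ingredients come from the earlier proofs. Lemma~\ref{swap} is a form of orthogonality that is implicit in both, and the three overlapping sets in the proof of Lemma~\ref{push} appear in the induction step of \cite[Lemma~3.3]{bcfs}. What is new, as far as we know, is to apply this configuration with no prior bound on distances, and to turn its outcome into a statement about $X$ itself. No result of~\cite{bcfs} or~\cite{bst} is assumed.

The paper is organised in three further sections. Section~\ref{prelim} fixes notation, and Section~\ref{proof} proves Theorem~\ref{main}. Section~\ref{bound}, which is not needed for that proof, extends the theorem to $n\ge 4t-5$.

\section{Preliminaries}
\label{prelim}

For matroid terminology, see Oxley~\cite{oxley}. We write $[n]$ for $\{1,2,\ldots,n\}$, and $X\cup x$ for $X\cup\{x\}$. Apart from the fact that duality interchanges circuits and cocircuits, all we need is {\em orthogonality}: the intersection of a circuit and a cocircuit never has size one \cite[Proposition~2.1.11]{oxley}.

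\begin{lemma}
\label{swap}
Let $X\cup x$ be a circuit and $Y\cup y$ a cocircuit of a matroid, where $x\notin X$, $y\notin Y$, and $X\cap Y=\emptyset$. If $x\in Y$, then $y\in X$.
\end{lemma}

\begin{proof}
The circuit and the cocircuit share $x$, so, by orthogonality, they also share an element of $X$. This element is not in $Y$, and so it is $y$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{proof}

Fix a cyclic $(t-1,t)$-ordering $\sigma=(e_1,e_2,\ldots,e_n)$ of a matroid $M$, where $t\ge 3$, and set
$$k=t-1\qquad\text{and}\qquad m=n-k.$$
A {\em window} is a set $X_i=\{e_i,e_{i+1},\ldots,e_{i+k-1}\}$. Number the elements outside a window $X$ by $1,2,\ldots,m$, following $\sigma$ and starting just after $X$. We call these numbers {\em positions relative to $X$}. When studying one window $X$, we rotate the labels so that $X=\{e_{m+1},e_{m+2},\ldots,e_n\}$, and then $e_p$ has position $p$ for all $p\in[m]$.

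We shall use two symmetries. First, $\sigma$ is a cyclic $(t-1,t)$-ordering of $M^*$. Second, the reverse of $\sigma$ is a cyclic $(t-1,t)$-ordering of $M$ with the same windows, and reversal changes position $p$ into position $m+1-p$.

\begin{lemma}
\label{push}
Let $X=\{e_{m+1},e_{m+2},\ldots,e_n\}$, and suppose that $X\cup e_p$ is a circuit and $X\cup e_q$ is a cocircuit, where $p,q\in[m]$. If $1\le i\le m-2k+1$ and $i<p<i+k$, then $i+k\le q<i+2k$.
\end{lemma}

\begin{proof}
The bounds on $i$ ensure that $X_i$, $X_{i+1}$, and $X_{i+k}$ are all disjoint from $X$, and that $X_i\cap X_{i+k}=\emptyset$. Choose $t$-element cocircuits $X_i\cup a$ and $X_{i+1}\cup b$, and a $t$-element circuit $X_{i+k}\cup c$. Since $e_p$ lies in both $X_i$ and $X_{i+1}$, Lemma~\ref{swap} gives $a,b\in X$.

The window $X_{i+k}$ therefore meets the cocircuit $X_{i+1}\cup b$ only in $e_{i+k}$. By orthogonality, $c$ is another element of this cocircuit, so either $c\in X_i$ or $c=b$. If $c\in X_i$, then $a\in X_{i+k}$ by Lemma~\ref{swap}, contradicting $a\in X$. Hence
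\begin{equation}
\label{back}
c=b\in X.
\end{equation}
Applying Lemma~\ref{swap} to the circuit $X_{i+k}\cup c$ and the cocircuit $X\cup e_q$ now gives $e_q\in X_{i+k}$, as required.
\end{proof}

\begin{lemma}
\label{consec}
Let $n\ge 4t-4$. Then each $t$-element circuit or cocircuit that contains a window consists of $t$ consecutive elements of $\sigma$.
\end{lemma}

\begin{proof}
Let $X$ be any window, labelled as in Lemma~\ref{push}, and let $X\cup e_p$ and $X\cup e_q$ be any $t$-element circuit and cocircuit containing it, where $p,q\in[m]$. By duality, it is enough to show that $p\in\{1,m\}$. Call a position {\em central} if it is greater than $k$ and at most $m-k$, and note that reversal preserves centrality. We first show that
\begin{equation}
\label{central}
\text{neither $p$ nor $q$ is central.}
\end{equation}
Suppose that $p$ is central. As $k\ge 2$, Lemma~\ref{push} applies with $i=p-k+1$, and gives $q>p$. The same argument for the reverse ordering gives $m+1-q>m+1-p$, a contradiction. Thus $p$ is not central and, dually, neither is $q$.

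Now suppose that $1<p<m$. By~\eqref{central}, after reversing $\sigma$ if necessary, we have $1<p\le k$. The hypothesis on $n$ says that $m\ge 3k$, so Lemma~\ref{push} applies with $i=1$, and gives $k<q\le 2k\le m-k$. Hence $q$ is central, contradicting~\eqref{central}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let
$$I=\{i\in\mathbb Z_n: S_i\text{ is a circuit}\}\quad\text{and}\quad I^*=\{i\in\mathbb Z_n: S_i\text{ is a cocircuit}\}.$$
By Lemma~\ref{consec}, a $t$-element circuit or cocircuit containing $X_i$ is one of $S_{i-1}$ and $S_i$. So each of $I$ and $I^*$ meets all $n$ of the pairs $\{i-1,i\}$. Every index is in two of these pairs, so each of $I$ and $I^*$ has size at least $n/2$, with equality only if it contains exactly one member of every pair. On the other hand, $S_i\cap S_{i+k}=\{e_{i+k}\}$ as $n\ge 2k+1$. By orthogonality, the translate $I+k$ is therefore disjoint from $I^*$, and so $|I|=|I^*|=n/2$.

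Thus each of $I$ and $I^*$ contains exactly one member of every pair $\{i-1,i\}$. This proves the uniqueness assertion, and shows that $n$ is even and that $I$ consists of either the odd or the even indices. Lastly, $I^*$ is the complement of $I+k$, so $I^*=I+k+1=I+t$. If $t$ is odd, then $I^*=I+1$ is the complement of $I$, which gives~(I). If $t$ is even, then $I^*=I$, which gives~(II).
\end{proof}

\section{The Size of the Ground Set}
\label{bound}

Since $4t-5$ is odd, extending Theorem~\ref{main} to $n\ge 4t-5$ amounts to proving the next proposition. For $t\ge 4$, it is also a consequence of \cite[Corollary~1.2]{bst}.

\begin{proposition}
\label{odd}
Let $t\ge 3$. No matroid with $4t-5$ elements has a cyclic $(t-1,t)$-ordering.
\end{proposition}

\begin{proof}
Suppose otherwise, and keep the notation of Section~\ref{proof}, so that $n=4k-1$ and $m=3k-1$. The central positions are $k+1,k+2,\ldots,2k-1$. The proof of~\eqref{central} makes no use of the bound on $n$, so~\eqref{central} holds for every window. The conclusion of Lemma~\ref{consec} fails, for otherwise the proof of Theorem~\ref{main} would show that $n$ is even. Hence, up to rotation, reversal, and duality, there is a circuit $X\cup e_p$ with $X=\{e_{3k},e_{3k+1},\ldots,e_{4k-1}\}$ and $1<p\le k$.

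By~\eqref{back} with $i=1$, there is an index $j$ with $3k\le j\le 4k-1$ such that $X_2\cup e_j$ is a cocircuit and $X_{k+1}\cup e_j$ is a circuit. The position of $e_j$ is $j-k-1$ relative to $X_2$, and is $j-2k$ relative to $X_{k+1}$. The former is central if $j=3k$, and the latter is central if $j>3k$. Either way, \eqref{central} is contradicted.
\end{proof}

For $t=3$, the resulting bound $n\ge 7$ cannot be lowered. Order the edges of the complete graph on $\{1,2,3,4\}$ as $(12,13,14,24,34,23)$. Consecutive edges share a vertex, and so lie in a triangle and a triad of $M(K_4)$. However, the only triangle containing $\{13,14\}$ is $\{13,14,34\}$, and its elements are not consecutive. We do not know the best bound for larger $t$; determining it is a case of a problem posed in~\cite{bst}.

\end{document}
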